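\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tang}{tang}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Godbillon--Vey length of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holomorphic foliations, Godbillon--Vey sequences, Abel equations}
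\subjclass[2020]{32S65, 32M25, 37F75}

\begin{document}

\begin{abstract}
How many terms does a Godbillon--Vey sequence of a foliation need? We show that a very general Abel equation of degree $N\geqslant 3$ needs exactly $N+1$, as expected by Cerveau, Lins Neto, Loray, Pereira and Touzet. In particular, there are foliations of every finite length. We also prove that the foliations of degree $d\geqslant 3$ on the projective plane admitting no finite Godbillon--Vey sequence contain an open and dense set, and that every projective manifold of dimension at least two carries a foliation of infinite length.
\end{abstract}

\maketitle

\section{Introduction}
One way of measuring the complexity of a foliation is to extend it in a new direction and ask how simple the extension can be made. Let $\F$ be a codimension $1$ singular foliation on a complex projective manifold $X$. A \emph{Godbillon--Vey sequence} for $\F$ is a sequence of rational $1$-forms $\omega_0,\omega_1,\dots$ on $X$ such that $\omega_0$ defines $\F$ and the formal $1$-form
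\[
\Omega=dz+\omega_0+\omega_1z+\omega_2z^2+\cdots
\]
is integrable. In other words, $\Omega$ extends $\F$ to the formal neighborhood of $X\times\{0\}$ in $X\times\C$. Such extensions always exist. The \emph{length} $\ell(\F)\in\{1,2,\dots,\infty\}$ is the least $\ell$ for which one can arrange $\omega_k=0$ for all $k\geqslant \ell$. This article determines the values taken by this invariant and computes it for general foliations on surfaces.

Small lengths have a classical meaning: $\ell(\F)$ is at most $1$, $2$ or $3$ exactly when $\F$ is transversely Euclidean, affine or projective. Larger finite lengths were first studied by Camacho and Sc\'ardua \cite{CS}, and then by Cerveau, Lins Neto, Loray, Pereira and Touzet \cite{CLLPT}. The basic examples are the generalized Abel equations
\begin{equation}\label{eq:abel}
dz+\omega_0+\omega_1z+\dots+\omega_Nz^N=0,
\end{equation}
where the $\omega_j$ are rational $1$-forms on a curve $C$. These define foliations of length at most $N+1$ on $C\times\P^1$. It is shown in \cite[Theorems 1.4 and 1.5]{CLLPT} that every foliation with $4\leqslant \ell(\F)<\infty$ is a pullback of one of them, and that foliations of degree $2$ on $\P^n$ have length at most $4$.

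Lower bounds are more delicate, since the monodromy of a transverse structure only detects lengths up to $3$. Three questions are left open in the introduction of \cite{CLLPT}. Does the generic equation \eqref{eq:abel} have length $N+1$, as the authors expect? Is there any foliation of finite length greater than $4$? Does the generic foliation of degree $3$ on $\P^2$ have infinite length? We are not aware of later progress on them, and we will answer all three affirmatively. As usual, \emph{very general} means outside a countable union of proper algebraic subsets.

\begin{theorem}\label{thm:abel}
Let $C$ be a smooth projective curve, $D$ an effective divisor on $C$ with $\deg D\geqslant 4$, and $N\geqslant 3$. For very general $\omega_0,\dots,\omega_N\in H^0(C,K_C+D)$, the foliation defined by \eqref{eq:abel} has length exactly $N+1$.
\end{theorem}

For $C=\P^1$ the bound on $\deg D$ is optimal, see Example \ref{ex:three}. Our strategy has two steps. We first show that the foliation is \emph{primitive}, meaning that it is not the pullback of another foliation on a surface by a rational map of degree greater than one. A finite Godbillon--Vey sequence then comes from a pencil of rational curves on the surface itself, and such pencils can be controlled by intersection theory.

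The same strategy applies on the projective plane, where primitivity will follow from a topological argument. We say that a nondegenerate singularity is \emph{solitary} if no other singularity of the foliation has the same Baum--Bott index.

\begin{theorem}\label{thm:plane}
Let $\F$ be a foliation of degree $d\geqslant 3$ on $\P^2$ having only hyperbolic singularities and no invariant algebraic curve. If at least four singularities of $\F$ are solitary, then $\ell(\F)=\infty$. In particular, for every $d\geqslant 3$ the foliations of infinite length contain an open and dense subset, in the Euclidean topology, of the space of foliations of degree $d$.
\end{theorem}

The bound on $d$ is sharp by the result on degree $2$ quoted above. The hypothesis on the indices cannot be dropped either, because Jouanolou's foliations satisfy all the others and have length $4$ (Example \ref{ex:jouanolou}). On other surfaces, the assumption on the degree is replaced by a positivity condition.

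\begin{theorem}\label{thm:surface}
Let $X$ be a smooth projective surface and $A$ an ample divisor on $X$. For $m\gg0$, Lebesgue almost every element of $H^0(X,T_X(mA))$ defines a foliation of infinite length.
\end{theorem}

Finally, these lower bounds survive pullback by maps with connected fibers.

\begin{corollary}\label{cor:all}
Let $X$ be either $\P^2$ or a projective manifold of dimension at least $3$. For every $\ell\in\{4,5,\dots,\infty\}$ there is a codimension $1$ foliation of length $\ell$ on $X$.
\end{corollary}

Section \ref{sec:prelim} collects the facts on foliated surfaces and Godbillon--Vey sequences that we need. Section \ref{sec:quot} gives a criterion for primitivity, which is used in Section \ref{sec:infinite} to prove Theorems \ref{thm:plane} and \ref{thm:surface}. Theorem \ref{thm:abel} is proved in Section \ref{sec:abel}, and Corollary \ref{cor:all} in Section \ref{sec:higher}.

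\section{Preliminaries}\label{sec:prelim}
All varieties are complex and projective. Length is a birational invariant, and it does not increase under pullback by a dominant rational map. We count the number of terms as in the arXiv version of \cite{CLLPT}, and absorb the factorials used there into the forms $\omega_k$.

\subsection{Foliations on surfaces}
We refer to \cite[Chapters 1 and 2]{Br} for the following facts. Let $\F$ be a foliation on a smooth surface $X$, with canonical class $K_\F$ and normal class $N_\F$. It has $c_2(T_X\otimes K_\F)$ singularities, counted with multiplicity.

A singularity is \emph{reduced} if the linear part of a local generator has eigenvalues $\lambda_1\neq0$ and $\lambda_2$ with $\lambda=\lambda_2/\lambda_1\notin\Q_{>0}$. It then has exactly two formal separatrices, which are smooth and transverse. It is \emph{hyperbolic} if $\lambda\notin\mathbb R$. In this case both separatrices converge, and their holonomies along positive loops have multipliers $e^{2\pi i\lambda}$ and $e^{2\pi i/\lambda}$. Thus one is contracting and the other expanding. The Baum--Bott index of a nondegenerate singularity is $\tr^2/\det=\lambda+\lambda^{-1}+2$.

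If $\F$ has reduced singularities and $\rho:\widetilde X\to X$ is a sequence of blow-ups, then every exceptional curve is invariant by $\widetilde\F=\rho^*\F$, and
\begin{equation}\label{eq:canonical}
K_{\widetilde\F}=\rho^*K_\F+E\quad\text{with } E\geqslant0 \text{ exceptional}.
\end{equation}
An irreducible non-invariant curve $S$ satisfies
\begin{equation}\label{eq:tang}
K_\F\cdot S+S^2=\tang(\F,S)\geqslant \#\big(S\cap\Sing(\F)\big).
\end{equation}
The tangency divisor of two distinct foliations $\F$ and $\G$ belongs to $|K_\F+N_\G|$ and contains $\Sing(\F)$.

\begin{definition}
A \emph{quotient} of $(X,\F)$ is a dominant rational map $\varphi:X\dashrightarrow Y$ to a surface, together with a foliation $\G$ on $Y$ such that $\F=\varphi^*\G$. We say that $\F$ is \emph{primitive} if all its quotients are birational.
\end{definition}

Given a quotient, let $\Gamma$ be the group of the Galois closure of $\C(X)/\C(Y)$. By equivariant resolution, this closure has a smooth model $Z$ on which $\Gamma$ acts regularly and such that $p:Z\to X$ is a morphism. We call $Z$ a \emph{Galois model} of the quotient. The foliation $\HH=p^*\F$ is a pullback of $\G$, so it is preserved by $\Gamma$.

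\begin{lemma}\label{lem:invariant}
Suppose that $\F$ has reduced singularities, and let $B\subseteq Z$ be an irreducible curve. Then $B$ is $\HH$-invariant if and only if $p(B)$ is a point or an $\F$-invariant curve.
\end{lemma}
\begin{proof}
If $p(B)$ is a curve, then near a general point of $B=\{x=0\}$ the map is $(x,y)\mapsto(x^e,y)$, and the claim follows by pulling back a local generator of the conormal bundle. If $p(B)$ is a point, the valuation of $B$ restricts to a divisorial valuation of $\C(X)$. Hence $B$ dominates an exceptional curve of some sequence of blow-ups of $X$. That curve is invariant, and the first case applies.
\end{proof}

\subsection{Sequences of length at most three}
The integrability of $\Omega=dz+\sum\omega_jz^j$ is equivalent to
\begin{equation}\label{eq:gv}
d\omega_k=\sum_{i+j=k+1}j\,\omega_i\wedge\omega_j\qquad(k\geqslant0).
\end{equation}
The next lemma expresses the well-known fact that a transverse projective structure degenerates only along invariant curves (cf.\ \cite{Sc}).

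\begin{lemma}\label{lem:projective}
Let $\F$ be a foliation on a smooth surface $X$ with $\ell(\F)\leqslant3$. There is a finite union $I$ of points and invariant algebraic curves such that, on every simply connected open subset of $X\setminus I$, the foliation is defined by a holomorphic submersion to $\P^1$.
\end{lemma}
\begin{proof}
Let $U$ be the complement of the poles of $\omega_0,\omega_1,\omega_2$ and the zeros of $\omega_0$. The form $\Omega$ defines a flat projective connection on $U\times\P^1$. Reading the zero section in local flat trivializations, we get submersions to $\P^1$ that define $\F$ and differ by M\"obius transformations.

Near a general point of a non-invariant component of $X\setminus U$, choose a bidisc with coordinates $(u,y)$ in which the component is $\{u=0\}$ and $\F$ is given by $dy$. A submersion as above, defined on the product of a small disc in $\{u\neq 0\}$ with the $y$-disc, depends only on $y$. It therefore extends to a submersion on the bidisc, compatible with the others by analytic continuation. Hence the atlas extends to the complement of a set $I$ as in the statement, and its developing map gives the result.
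\end{proof}

\subsection{Finite sequences and Abel foliations}
\begin{definition}
An \emph{Abel foliation of degree} $N\geqslant3$ is a foliation on $C\times\P^1$ defined by \eqref{eq:abel} with $\omega_N\neq0$. We write $\pi$ for the projection to $C$ and $\sigma=\{z=\infty\}$.
\end{definition}

Replacing $z$ by $z+t$ in \eqref{eq:abel} and expanding in $t$ shows that its length is at most $N+1$. In the coordinate $w=1/z$ the equation reads
\begin{equation}\label{eq:infinity}
w^{N-2}dw=\omega_N+\omega_{N-1}w+\dots+\omega_0w^N.
\end{equation}
Thus $\sigma$ is not invariant, and a general fiber of $\pi$ is tangent to the foliation at exactly one point. This point lies on $\sigma$, and the tangency has order $N-2$.

The following statement is \cite[Theorem 1.4]{CLLPT}, which extends the main result of \cite{CS}. We include a proof because we need to keep track of the degree.

\begin{proposition}\label{prop:structure}
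Let $\F$ be a codimension $1$ foliation on a projective manifold $X$ with $4\leqslant\ell(\F)=N+1<\infty$. Then $\F$ is the pullback of an Abel foliation of degree $N$ by a dominant rational map.
\end{proposition}
\begin{proof}
Take $\Omega$ of degree $N$ in $z$. For $2\leqslant j<N$, equation \eqref{eq:gv} with $k=N+j-1$ gives $\omega_j\wedge\omega_N=0$ by descending induction on $j$. Hence $\beta=\omega_{N-1}/(N\omega_N)$ is a rational function. Setting $u=z+\beta$ we get
\[
\Omega=du+\sum_{k=0}^N\eta_ku^k,\qquad \eta_{N-1}=0,
\]
and $\omega_0$ is the restriction of $\Omega$ to $\{u=\beta\}$. The $\eta_k$ also satisfy \eqref{eq:gv}, and those with $k\geqslant 2$ are proportional to $\eta_N$. Taking $k=N-1$ gives $\eta_0\wedge\eta_N=0$. Therefore
\begin{equation}\label{eq:eta}
\eta_k\wedge\eta_N=0\quad(k\neq1),\qquad d\eta_k=(k-1)\,\eta_1\wedge\eta_k\quad(k\geqslant0).
\end{equation}

Let $J=\{k\neq1:\eta_k\neq0\}$ and $s=\gcd\{k-1:k\in J\}$. If $s>1$, then $\eta_0=0$, and so $\beta\neq0$. In that case $su^{s-1}\Omega$ is an integrable form of the same shape in the variable $u^s$, of degree $1+(N-1)/s<N$. Expanding it around $u^s=\beta^s$ gives a shorter sequence for $\F$, which is impossible. So $s=1$. In particular, $J$ contains some $l\neq N$.

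Let $K=\{f\in\C(X):df\wedge\eta_N=0\}$, and suppose first that $K=\C$. Adjoin a root $t$ of $t^{N-l}=\eta_l/\eta_N$. By \eqref{eq:eta}, $(\eta_1+dt/t)\wedge\eta_N=0$. In the variable $y=u/t$, all coefficients of $\Omega/t-dy$ are then proportional to $\eta_N$, hence closed by \eqref{eq:gv}. Their ratios are first integrals of $\eta_N$ algebraic over $\C(X)$, so they are constant. Thus $\Omega/t=dy+P(y)\eta$ with $P\in\C[y]$ and $d\eta=0$. Restricting to $y=\beta/t$, we see that $\omega_0/f$ is closed for some $f$ in a finite extension of $\C(X)$. The normalized trace of $df/f$ is a closed rational form $\theta$ with $d\omega_0=\theta\wedge\omega_0$. This gives $\ell(\F)\leqslant2$, a contradiction.

Hence $K$ is the function field of a curve $C$. Choose $x\in K\setminus\C$ and write $\eta_k=b_k\,dx$ for $k\in J$. Pick integers $m_k$ with $\sum_{k\in J} m_k(k-1)=1$ and set $h=\prod b_k^{m_k}$. By \eqref{eq:eta}, the form $\eta_1-dh/h$ is closed and proportional to $dx$, and $b_kh^{1-k}\in K$. In the variable $y=hu$,
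\[
h\,\Omega=dy+\Big(\eta_1-\frac{dh}{h}\Big)y+\sum_{k\in J}b_kh^{1-k}y^k\,dx
\]
is therefore an Abel equation of degree $N$ over $C$. Its pullback by the map $X\dashrightarrow C\times\P^1$ given by $y=h\beta$ is $h\omega_0$. This map is dominant, for otherwise $\F$ would be defined by $dx$.
\end{proof}

\begin{corollary}\label{cor:primitive}
A primitive foliation on a surface with $4\leqslant\ell(\F)=N+1<\infty$ is birational to an Abel foliation of degree $N$.
\end{corollary}

\section{Quotients of foliations without invariant curves}\label{sec:quot}
In this section $\F$ is a foliation on a smooth surface $X$ with only hyperbolic singularities and no invariant algebraic curve, and $\varphi:(X,\F)\dashrightarrow(Y,\G)$ is a quotient of degree $\delta$.

\subsection{Local structure of a quotient}
\begin{lemma}
There is a normal model of $Y$ for which $\varphi$ is a finite morphism. It satisfies $b_2(Y)\leqslant b_2(X)$.
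\end{lemma}
\begin{proof}
Let $Z$ be a Galois model and $Z\to Z'\to X$ the Stein factorization of $p$. By Lemma \ref{lem:invariant}, the curves contracted by $Z\to Z'$ are exactly the $\HH$-invariant ones. They are permuted by $\Gamma$, so the action descends to the normal surface $Z'$. Then $X=Z'/\Gamma_1$ for a subgroup $\Gamma_1$, and we take $Y=Z'/\Gamma$. Finally, $H^2(Y,\Q)=H^2(Z',\Q)^\Gamma$ is contained in $H^2(Z',\Q)^{\Gamma_1}=H^2(X,\Q)$.
\end{proof}

From now on we use this model, and write $L_q$ for the link of a point $q\in Y$.

\begin{lemma}\label{lem:link}
Let $o$ be a solitary singularity of $\F$ and $q=\varphi(o)$. Then $\varphi^{-1}(q)=\{o\}$ and $H_1(L_q,\Z)$ has order $\delta$.
\end{lemma}
\begin{proof}
Let $\beta_+$ and $\beta_-$ be the images of the expanding and contracting separatrices at $o$. Neither lies in an algebraic curve, so $\varphi$ is \'etale over the punctured germs $\beta_\pm\setminus\{q\}$. Every branch $\gamma$ of $\varphi^{-1}(\beta_\pm)$ is thus $\F$-invariant. If $\gamma\to\beta_\pm$ has degree $e$, the holonomy of $\gamma$ is conjugate to the $e$-th power of that of $\beta_\pm$. Consequently all branches over $\beta_+$ are expanding, and all branches over $\beta_-$ are contracting.

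Let $o'\in\varphi^{-1}(q)$. Since $Y$ is normal, the finite germ $(X,o')\to(Y,q)$ is surjective. By the above, $o'$ is a singularity of $\F$ and the preimages of $\beta_+$ and $\beta_-$ near $o'$ are its two separatrices, say $\{x=0\}$ and $\{y=0\}$. The norms of $x$ and $y$ under this germ vanish exactly on $\beta_+$ and $\beta_-$. Their pullbacks are therefore $x^a$ and $y^b$ up to units, which we absorb in the coordinates. We obtain inclusions of analytic local rings
\[
\C\{x^a,y^b\}\subseteq\OO_{Y,q}\subseteq\C\{x,y\}.
\]
By normality and Galois theory, $(Y,q)$ is the quotient of $(X,o')$ by a subgroup of $\mu_a\times\mu_b$. This subgroup acts freely outside the origin, because $\varphi$ is \'etale along the punctured axes.

Hence the punctured germ of $X$ at $o'$ is the universal cover of the punctured germ of $Y$ at $q$, and its group is abelian. Any two points of $\varphi^{-1}(q)$ thus have neighborhoods that are isomorphic over $Y$. Such an isomorphism preserves $\F=\varphi^*\G$, and so the Baum--Bott index. As $o$ is solitary, it is the only point over $q$, and the local degree at $o$ is $\delta$.
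\end{proof}

\subsection{A criterion for primitivity}
Let $t(X)$ denote the least number of generators of $H_1(X,\Z)$.

\begin{proposition}\label{prop:primitive}
If $\F$ has more than $b_2(X)+2t(X)+2$ solitary singularities, then $\F$ is primitive.
\end{proposition}
\begin{proof}
We use integer coefficients and write $t=t(X)$. For a finitely generated abelian group $M$, put
\[
s(M)=|M/\delta M|=\delta^{\operatorname{rk}M}\cdot\big|M[\delta]\big|.
\]
This number does not increase when passing to subgroups or quotients, and it is submultiplicative in extensions.

Let $\Sigma\subseteq Y$ be the union of $\Sing(Y)$ and $\varphi(\Sing(\F))$, and let $U=Y\setminus\Sigma$. By excision, the homology sequence of the pair $(Y,U)$ contains
\[
H_2(Y)\longrightarrow\bigoplus_{q\in\Sigma}H_1(L_q)\longrightarrow H_1(U).
\]
If there are $n$ solitary singularities, Lemma \ref{lem:link} shows that the middle group has a subgroup of order $\delta^n$ killed by $\delta$. Therefore
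\begin{equation}\label{eq:count}
\delta^n\leqslant s\big(H_2(Y)\big)\cdot s\big(H_1(U)\big).
\end{equation}

The set $\varphi^{-1}(U)$ is the complement of finitely many points of $X$, so its fundamental group is $\pi_1(X)$. The image of this group in $\pi_1(U)$ has index at most $\delta$, since $\varphi^{-1}(U)$ surjects onto the corresponding covering of $U$. Hence $s(H_1(U))\leqslant\delta^{t+1}$.

The torsion of $H_2(Y)$ is isomorphic to that of $H^3(Y)$, and $H^3(Y)\simeq H^3_c(U)\simeq H_1(U)$ by Poincar\'e duality. Since $b_2(Y)\leqslant b_2(X)$, we get $s(H_2(Y))\leqslant\delta^{b_2(X)+t+1}$. Now \eqref{eq:count} gives $\delta^n\leqslant\delta^{b_2(X)+2t+2}$, which forces $\delta=1$.
\end{proof}

\section{Foliations of infinite length}\label{sec:infinite}
\subsection{The tangency curve of an Abel pencil}
In view of Corollary \ref{cor:primitive}, the next task is to recognize foliations that are not birational to Abel foliations.

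\begin{proposition}\label{prop:pencil}
Let $\F$ be a foliation on a smooth surface $X$ with reduced singularities and no invariant algebraic curve. Suppose that $K_\F=mA$ with $A$ an ample divisor and $m\geqslant1$, and set $a=\lfloor A^2+2/m\rfloor$. If $\F$ is birational to an Abel foliation, then
\[
\#\Sing(\F)\leqslant ma+\frac{a^2}{A^2}.
\]
For $m\geqslant3$ the right-hand side equals $(m+1)A^2$.
\end{proposition}
\begin{proof}
Let $N\geqslant3$ be the degree of the Abel foliation. Choose a sequence of blow-ups $\rho:\widetilde X\to X$ such that $\widetilde X\to C\times\P^1$ is a morphism. Let $\tilde f$ be a general fiber of $\tilde\pi:\widetilde X\to C$, and $f=\rho_*\tilde f$. By \eqref{eq:tang} and \eqref{eq:canonical},
\begin{equation}\label{eq:lower}
N-2=K_{\widetilde\F}\cdot\tilde f\geqslant K_\F\cdot f=m\,A\cdot f.
\end{equation}
Let $\G$ be the foliation on $X$ induced by $\tilde\pi$. On $\widetilde X$ its conormal class is $\tilde\pi^*K_C$ plus an effective divisor. Pushing forward, we get $A\cdot N_\G\leqslant2A\cdot f$.

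Consider the tangency divisor $T$ of $\F$ and $\G$ on $X$. A $\G$-invariant component of $T$ would be $\F$-invariant, so every component dominates $C$. The curve $\sigma$ is not invariant, hence its strict transform is not contracted by $\rho$. If $S\subseteq X$ denotes its image, \eqref{eq:infinity} shows that $T=(N-2)S$. In particular $S$ contains $\Sing(\F)$. Since $T\sim K_\F+N_\G$, inequality \eqref{eq:lower} gives
\[
A\cdot S\leqslant\frac{mA^2+2A\cdot f}{m\,A\cdot f}\leqslant A^2+\frac2m.
\]
Thus $A\cdot S\leqslant a$, and $S^2\leqslant a^2/A^2$ by the Hodge index theorem. We conclude by applying \eqref{eq:tang} to $S$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\F$ have only hyperbolic singularities and no invariant algebraic curve, with $K_\F=mA$ and $a$ as above. Suppose that $\F$ has more than $ma+a^2/A^2$ singularities, of which more than $b_2(X)+2t(X)+2$ are solitary. Then $\ell(\F)=\infty$.
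\end{corollary}
\begin{proof}
If $\ell(\F)\leqslant3$, the set $I$ of Lemma \ref{lem:projective} is finite. Then $\F$ is defined by a submersion on a punctured ball around a singularity, and the separatrices have trivial holonomy. This is absurd. The case $4\leqslant\ell(\F)<\infty$ is excluded by Proposition \ref{prop:primitive}, Corollary \ref{cor:primitive} and Proposition \ref{prop:pencil}.
\end{proof}

\subsection{General foliations}
\begin{lemma}\label{lem:generic}
Suppose that the sections of $T_X(mA)$ generate the $1$-jets at any two distinct points simultaneously. Then, outside a real semialgebraic subset of positive codimension, all zeros of a section are hyperbolic and solitary.
\end{lemma}
\begin{proof}
Having a degenerate zero at a given point is a condition of complex codimension $3$. Having there a nondegenerate zero with real Baum--Bott index has real codimension $5$. Having nondegenerate zeros with equal indices at two given points has complex codimension $5$. In each case the codimension exceeds the dimension of the space where the points vary. Finally, a zero with non-real index is hyperbolic.
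\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Here $A$ is a line, $m=d-1$ and $b_2+2t+2=3$. There are $d^2+d+1$ singularities. The bound in Proposition \ref{prop:pencil} equals $8<13$ if $d=3$, and equals $d$ if $d\geqslant4$. So Corollary \ref{cor:criterion} applies.

For $d\geqslant3$, the line bundle $\OO_{\P^2}(d)$ generates $1$-jets at pairs of points, and $T_{\P^2}(-1)$ is globally generated. Hence Lemma \ref{lem:generic} applies to $T_{\P^2}(d-1)$. By Lins Neto's refinement \cite{LN} of Jouanolou's theorem \cite{Jo}, for $d\geqslant 2$ the foliations without invariant algebraic curves contain an open and dense set. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Coutinho and Pereira \cite{CP} proved that, for $m\gg0$, a very general section of $T_X(mA)$ has no invariant algebraic curve. By Lemma \ref{lem:generic}, almost every section has $m^2A^2-mK_X\cdot A+c_2(X)$ zeros, all hyperbolic and solitary. For large $m$ this number exceeds both bounds in Corollary \ref{cor:criterion}.
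\end{proof}

\begin{example}\label{ex:jouanolou}
The Jouanolou foliation of degree $d\geqslant2$ is induced by $v=\sum_{i\in\Z/3}z_{i+1}^d\,\partial/\partial z_i$. Its singularities are hyperbolic, all with the same index, and it has no invariant algebraic curve \cite{Jo,LN}. The classical substitution $u_i=z_{i+1}^d/z_i$ gives $v(u_i)=u_i(d\cdot u_{i+1}-u_i)$. So this foliation is a pullback of a foliation of degree $2$, and has length at most $4$ by \cite[Theorem 1.5]{CLLPT}. The length is exactly $4$ by Lemma \ref{lem:projective}.
\end{example}

\section{The length of a general Abel equation}\label{sec:abel}
We now fix $C$, $D$ and $N$ as in Theorem \ref{thm:abel}, and write
\[
K=\C(C),\qquad V=H^0(C,K_C+D),\qquad X=C\times\P^1.
\]
Observe that $K_C+D$ is very ample, of degree at least $2$. Throughout this section, $\F$ is the Abel foliation attached to a very general point of $V^{N+1}$.

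\subsection{Singularities and invariant curves}
Let $c\in C$ have multiplicity $m\geqslant0$ in $D$, and let $x\in K$ be a local coordinate at $c$. Writing $\omega_j=a_j(x)\,dx/x^m$, the foliation is generated near $\pi^{-1}(c)$ by
\begin{equation}\label{eq:fields}
x^m\frac{\partial}{\partial x}-\Big(\sum_ja_jz^j\Big)\frac{\partial}{\partial z}
\qquad\text{and}\qquad
x^mw^{N-2}\frac{\partial}{\partial x}+\Big(\sum_ja_jw^{N-j}\Big)\frac{\partial}{\partial w}.
\end{equation}
In particular the fibers over $D$ are invariant, and
\begin{equation}\label{eq:KF}
K_\F=\pi^*(K_C+D)+(N-2)\sigma.
\end{equation}

\begin{lemma}
The singularities of $\F$ are reduced.
\end{lemma}
\begin{proof}
If $m>0$, the polynomial $P(z)=\sum a_j(0)z^j$ has degree $N$ and simple roots. The singularities over $c$ are the points $(c,b)$ with $P(b)=0$. They are saddle-nodes if $m\geqslant2$, and have eigenvalues $1$ and $-P'(b)$ if $m=1$.

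The remaining singularities lie on $\sigma$, over the zeros of $\omega_N$. These zeros are simple and $\omega_{N-1}$ does not vanish at them. For $N\geqslant4$ we get saddle-nodes. For $N=3$ we get nondegenerate points with Baum--Bott index $-a_2(0)^2/a_3'(0)$.

Multiplying all the $\omega_j$ by a constant multiplies both $P'(b)$ and this index by that constant. Hence these numbers are irrational for a very general equation.
\end{proof}

\begin{lemma}\label{lem:vertical}
Every $\F$-invariant algebraic curve is a union of fibers of $\pi$.
\end{lemma}
\begin{proof}
Fix $c$ in the support of $D$, and let $W\subseteq V^{N+1}$ be the hyperplane $a_0(0)=0$. At points of $W$ with $a_1(0)\notin\Z$, the equation $x^mz'+\sum a_jz^j=0$ has a unique formal solution $\zeta=\sum_{n\geqslant1}\zeta_nx^n$. Indeed, $\zeta_n$ is found recursively by dividing by $a_1(0)+n$ if $m=1$, and by $a_1(0)$ if $m\geqslant2$. The $\zeta_n$ are thus rational functions on $W$, regular at those points.

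We first exhibit a point where $\zeta$ is transcendental over $\C(x)$. Take $\omega_j=0$ for $j\geqslant2$, and $\omega_0\neq0$ with $a_0(0)=0$. Take $\omega_1$ with polar divisor exactly $D$, scaled so that neither $a_1(0)$ nor the residue at any simple pole is an integer. If $dz+\omega_1z+\omega_0=0$ had an algebraic solution, its normalized trace would be a solution in $K$. Comparing leading terms at a pole shows that such a solution has no poles, so it is constant. Then $\omega_0$ is a nonzero constant multiple of $\omega_1$, contradicting $a_0(0)=0$.

For each $r$, linear dependence of the series $x^i\zeta^j$ with $0\leqslant i,j\leqslant r$ amounts to the vanishing of minors which are polynomials in the $\zeta_n$. One of these minors is nonzero at the point just constructed. Hence $\zeta$ is defined and transcendental outside a countable union $B\subseteq W$ of proper subvarieties. The constant translations of $z$ act on $V^{N+1}$. Since the components of $B$ have codimension at least $2$ in $V^{N+1}$, no translate of a very general equation lies in $B$.

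It follows that at each singularity of $\F$ on $\pi^{-1}(c)$, the formal separatrix transverse to the fiber is transcendental. An invariant algebraic curve dominating $C$ would meet the invariant fiber $\pi^{-1}(c)$ at a singularity, and would contain this separatrix.
\end{proof}

\begin{corollary}\label{cor:four}
We have $4\leqslant\ell(\F)\leqslant N+1$.
\end{corollary}
\begin{proof}
Suppose that $\ell(\F)\leqslant3$. By Lemmas \ref{lem:projective} and \ref{lem:vertical}, $\F$ is defined by a submersion $\Delta\times\P^1\to\P^1$ over some disc $\Delta\subseteq C$. Its restriction to a general fiber is a nonconstant rational map, whose critical points are the tangencies with $\F$. There is exactly one of them, which contradicts the Riemann--Hurwitz formula.
\end{proof}

This proves Theorem \ref{thm:abel} for $N=3$, so we assume from now on that $N\geqslant4$.

\subsection{Primitivity}
We begin by excluding quotients that come from the base curve, using the classical reduction of an Abel equation to normal form.

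\begin{lemma}\label{lem:field}
Let $\C\subseteq K'\subseteq K$ be a subfield of finite index. If a substitution $z=\alpha y+\beta$ with $\alpha\in K^*$ and $\beta\in K$ transforms the equation of $\F$ into one with coefficients in $\Omega^1_{K'/\C}$, then $K'=K$.
\end{lemma}
\begin{proof}
Set
\[
\beta_0=-\frac{\omega_{N-1}}{N\omega_N},\qquad
\alpha_0^2=\frac{\omega_{N-2}}{\omega_N}-\binom N2\beta_0^2.
\]
For a general equation $\alpha_0\neq0$. The substitution $z=\alpha_0y+\beta_0$ produces an equation $dy+\sum\widehat\omega_jy^j=0$ with $\widehat\omega_{N-1}=0$ and $\widehat\omega_{N-2}=\widehat\omega_N$. Here we use that $N-2\geqslant2$, so that these coefficients involve no derivatives of $\alpha_0$ or $\beta_0$. Over $\overline K$, these two conditions determine the affine coordinate $y$ up to sign. Hence the functions
\[
j_0=(\widehat\omega_0/\widehat\omega_N)^2\quad\text{and}\quad j_1=(\widehat\omega_1/\widehat\omega_N)^2
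\]
are invariant under affine substitutions, and belong to every field over which an equivalent equation is defined. It suffices to show that $\C(j_0,j_1)=K$. This is a constructible condition on $V^{N+1}$, so we only need it on a Zariski dense set.

We can write $j_i=(\omega_i+\xi_i)^2/q_i$, where the rational $1$-form $\xi_i$ and the nonzero quadratic differential $q_i$ depend only on $\omega_{i+1},\dots,\omega_N$. Fix general $\omega_2,\dots,\omega_N$. The forms $\omega_1$ for which $j_1$ is constant lie on an affine line, and $\dim V\geqslant2$. Fix $\omega_1$ outside this line. There are then only finitely many fields $\C(j_1)\subseteq K''\subsetneq K$.

For each of them, $j_0\in K''$ is a closed condition on $\omega_0\in V$. If it held identically, polarizing the quadratic part would give $\eta\eta'/q_0\in K''$ for all $\eta,\eta'\in V$. Then all ratios $\eta'/\eta$ would lie in $K''$, contradicting very ampleness. So $\C(j_0,j_1)=K$ for general $\omega_0$.
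\end{proof}

\begin{proposition}\label{prop:abelprimitive}
The foliation $\F$ is primitive.
\end{proposition}
\begin{proof}
Let $\varphi:(X,\F)\dashrightarrow(Y,\G)$ be a quotient, with Galois model $p:Z\to X$ and group $\Gamma$. We first show that the ruling descends to $Y$. Put $g=\pi\circ p$, and take $c$ in the support of $D$ and $\gamma\in\Gamma$. By Lemma \ref{lem:invariant}, every component of $g^{-1}(c)$ is $\HH$-invariant, and so is its image under $\gamma$. By Lemmas \ref{lem:invariant} and \ref{lem:vertical}, $g\circ\gamma$ contracts all these components. The fibers of $g$ and $g\circ\gamma$ therefore have intersection number zero, which means that $\gamma^*K$ is algebraic over $K$.

Thus the algebraic closure $\widetilde K$ of $K$ in $\C(Z)$ is stable under $\Gamma$. Since $K$ is algebraically closed in $\C(X)$, the field
\[
K'=\widetilde K^\Gamma=K\cap\C(Y)
\]
has finite index in $K$ and is algebraically closed in $\C(Y)$. Let $Y_{K'}$ be the smooth, geometrically irreducible projective curve over $K'$ with function field $\C(Y)$. The map $\varphi$ induces a finite morphism $\psi:\P^1_K\to Y_{K'}\otimes_{K'}K$, and in particular $Y_{K'}$ has genus zero.

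We claim that $\psi$ is an isomorphism. Otherwise it has at least two geometric ramification points, so it ramifies along a curve $R\neq\sigma$ of $X$ dominating $C$. Near a general point of $R=\{u=0\}$, the map $\varphi$ is $(x,u)\mapsto(x,y)=(x,u^e)$ with $e\geqslant2$, where $x$ is a coordinate on the base. Let $\G$ be generated there by $a\,dx+b\,dy$. By Lemma \ref{lem:vertical} the curve $R$ is not invariant, so $a$ does not vanish identically on $\{y=0\}$. Then $\F$ is generated by $a\,dx+eu^{e-1}b\,du$, and is tangent to the fibers of $\pi$ along $R$. This is impossible because $R\neq\sigma$.

Consequently $\G$ has exactly one geometric tangency point on $Y_{K'}$, namely the image of $\sigma$. This point is therefore $K'$-rational. Choose $y$ with $\C(Y)=K'(y)$ having its pole there. Then $z=\alpha y+\beta$ with $\alpha\in K^*$ and $\beta\in K$, and in the coordinate $y$ the equation of $\F$ is that of $\G$, which is defined over $K'$. Lemma \ref{lem:field} gives $K'=K$, and hence $\C(Y)=\C(X)$.
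\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abel}]
By Corollary \ref{cor:four}, $\ell(\F)=M+1$ with $3\leqslant M\leqslant N$. By Proposition \ref{prop:abelprimitive} and Corollary \ref{cor:primitive}, $\F$ is birational to an Abel foliation of degree $M$. Let $f\subseteq X$ be the image of a general fiber of its ruling. Since $\F$ has reduced singularities, the argument for \eqref{eq:lower} and formula \eqref{eq:KF} give
\[
M-2\geqslant K_\F\cdot f\geqslant(N-2)\,\sigma\cdot f.
\]
If $\sigma\cdot f\geqslant1$, then $M=N$ and we are done.

Otherwise the curves $f$ are the horizontal curves $\{z=b\}$. The birational map then preserves the two fibrations, so it is an isomorphism near a general $f$. The tangencies of $\F$ with $\{z=b\}$ are the zeros of the section $\sum b^j\omega_j$ of $K_C+D$. For general $b$ these are simple, as they are for $\omega_N$, so there are $\deg(K_C+D)\geqslant2$ distinct ones. But an Abel foliation is tangent to a general fiber at only one point.
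\end{proof}

\begin{example}\label{ex:three}
Let $C=\P^1$ and $D=\{0,1,\infty\}$. Equation \eqref{eq:abel} takes the form
\[
x(x-1)\,dz+\big(a(z)+xb(z)\big)\,dx=0
\]
with $a,b$ polynomials of degree $N$. The function $y=1/(a+xb)$ satisfies
\[
\frac{dy}{dz}=-y^2(a'+xb')+b\,y^3x(x-1),\qquad x=\frac{1-ay}{by}.
\]
The right-hand side is a polynomial of degree at most $3$ in $y$. So the length is at most $4$ for every $N$, and Theorem \ref{thm:abel} fails for $\deg D=3$.
\end{example}

\section{Higher-dimensional varieties}\label{sec:higher}
To transport these examples to other varieties, we need to know that no shorter sequence appears after pulling back.

\begin{proposition}\label{prop:pullback}
Let $\psi:X\dashrightarrow S$ be a dominant rational map to a surface, with irreducible general fiber. If $\G$ is a foliation on $S$ with $\ell(\G)\geqslant4$, then $\ell(\psi^*\G)=\ell(\G)$.
\end{proposition}
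\begin{proof}
Put $\F=\psi^*\G$. We know that $\ell(\F)\leqslant\ell(\G)$, so we may assume that $\ell(\F)$ is finite.

Suppose first that $\ell(\F)\leqslant3$. We recall the standard trace argument showing that $\ell(\G)\leqslant3$ (cf.\ \cite{Ca}). Choose rational forms $\theta_0,\theta_1$ on $S$ such that $\theta_0$ defines $\G$ and $d\theta_0=\theta_0\wedge\theta_1$. The substitutions $z\mapsto az/(1+bz)$ allow us to rescale $\omega_0$ and to add any multiple of $\omega_0$ to $\omega_1$, keeping the length at most $3$. We may thus assume that $\omega_0=\psi^*\theta_0$ and $\omega_1=\psi^*\theta_1$. The remaining equations $d\omega_1=2\omega_0\wedge\omega_2$ and $d\omega_2=\omega_1\wedge\omega_2$ are affine in $\omega_2$. Restricting $\omega_2$ to a general complete intersection surface in $X$ and taking the normalized trace to $S$, we get $\theta_2$ such that $(\theta_0,\theta_1,\theta_2)$ is a sequence for $\G$. This contradicts the hypothesis.

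Hence $\ell(\F)=N+1\geqslant4$. By Proposition \ref{prop:structure}, $\F$ is the pullback of an Abel foliation of degree $N$ by a dominant map $\varphi$. Suppose that $\ker d\varphi\neq\ker d\psi$ at the general point. Then $\psi$ maps the components of the general fibers of $\varphi$, which are tangent to $\F$, onto $\G$-invariant algebraic curves covering a dense subset of $S$. So $\G$ has a rational first integral \cite{Jo} and length $1$, which is false. The two kernels therefore coincide. As $\C(S)$ is algebraically closed in $\C(X)$, the map $\varphi$ factors through $\psi$, and $\ell(\G)\leqslant N+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
For $\P^2$, use Theorem \ref{thm:abel} with $C=\P^1$ when $\ell$ is finite, and Theorem \ref{thm:plane} when $\ell=\infty$. If $\dim X\geqslant3$, a general net of hyperplane sections defines a map $X\dashrightarrow\P^2$ whose general fiber is irreducible by Bertini's theorem. We conclude by Proposition \ref{prop:pullback}.
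\end{proof}

\begin{thebibliography}{CLLPT07}

\bibitem[Bru15]{Br}
M. Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem[CS99]{CS}
C. Camacho and B. Sc\'ardua, \emph{Beyond Liouvillian transcendence}, Math. Res. Lett. 6 (1999), 31--41.

\bibitem[Cas02]{Ca}
G. Casale, \emph{Suites de Godbillon--Vey et int\'egrales premi\`eres}, C. R. Math. Acad. Sci. Paris 335 (2002), 1003--1006.

\bibitem[CLLPT07]{CLLPT}
D. Cerveau, A. Lins Neto, F. Loray, J. V. Pereira and F. Touzet, \emph{Complex codimension one singular foliations and Godbillon--Vey sequences}, Mosc. Math. J. 7 (2007), 21--54. Numbering refers to arXiv:math/0406293.

\bibitem[CP06]{CP}
S. C. Coutinho and J. V. Pereira, \emph{On the density of algebraic foliations without algebraic invariant sets}, J. Reine Angew. Math. 594 (2006), 117--135.

\bibitem[Jou79]{Jo}
J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

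\bibitem[LN88]{LN}
A. Lins Neto, \emph{Algebraic solutions of polynomial differential equations and foliations in dimension two}, in Holomorphic Dynamics (Mexico, 1986), Lecture Notes in Math. 1345, Springer, 1988, 192--232.

\bibitem[Sc\'a97]{Sc}
B. Sc\'ardua, \emph{Transversely affine and transversely projective holomorphic foliations}, Ann. Sci. \'Ecole Norm. Sup. (4) 30 (1997), 169--204.

\end{thebibliography}

\end{document}
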